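\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float,algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\floatname{algorithm}{Mechanism}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\clip}{clip}

\title{Wisdom of the Crowd Regression:\\ The Exact Statistical Price of Strategyproofness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider linear regression where each label is held by an agent who wants the fitted model to predict her own label. The labels come from an unknown linear model with independent, possibly skewed, noise. The worst-case approximation ratios of strategyproof regression are known, but they do not say how accurately the underlying model can be estimated.

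We answer this question, including the leading constant. Suppose there are $n$ agents and $d$ coefficients, and the noise has density $p$ and is positive with probability $\tau$. The minimax squared error of strategyproof mechanisms is $(1+o(1))\,d\,\tau(1-\tau)/p(0)^2$ on every design whose leverage is spread out, including Gaussian features with any $d=o(n)$. For Gaussian noise, this is $\pi/2$ times the error of least squares. The optimum is attained by a deterministic group-strategyproof mechanism that turns each label into an up or down vote and compares the votes with their predicted share. The lower bound also covers randomized mechanisms that are strategyproof only in expectation, and it shows that every optimal mechanism agrees with the voting mechanism to first order.
\end{abstract}

\section{Introduction}
\label{sect:intro}
Regression analysis studies how to recover a model from noisy observations. The people who supply the observations are usually assumed to be indifferent to the result. When the fitted model is used to make decisions about those same people, they may prefer to supply something other than what they observed.

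A standard example, used by Dekel, Fischer and Procaccia~\cite{DFP}, is a retailer that allocates stock with a linear model of demand. The features of each store are public, and the demand is known only to its manager. Each manager would like the prediction for her store to equal her demand. Under least squares, a manager whose demand lies above the fitted model can pull the model toward her by exaggerating. The retailer can remove this incentive by using a \emph{strategyproof} rule. It then wants to know how much accuracy it has given up, and whether another strategyproof rule would give up less.

\subsection{Informal Setting}
We consider $n$ agents with public features in $\R^d$. The label of an agent is the value of an unknown linear function at her features, plus noise. A mechanism collects the labels and announces one linear function, without payments or verification. Our goal is to minimize the \emph{risk}: the expected squared difference between the announced function and the true one, summed over the agents. With centered noise of variance $\sigma^2$ and honest agents, least squares has risk $d\sigma^2$.

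The noise may be skewed. For example, a few stores may sell far more than expected while $60\%$ sell a little less. If the managers were then asked whether the \emph{true} model should be raised or lowered, a majority would vote to lower it.

\subsection{Strategic Labels and Biased Votes}
\paragraph{Strategyproof Regression}
Perote and Perote-Pe\~na~\cite{PP} studied strategyproof rules for fitting a line. Dekel et al.~\cite{DFP} showed that least absolute deviations is group-strategyproof. Chen, Podimata, Procaccia and Shah~\cite{CPPS} found further families of mechanisms, and asked how efficient a strategyproof mechanism can be, both in the worst case and on data drawn from a distribution.

Huang, Pan, Mitzenmacher, Tambe and Chen~\cite{Huang} recently settled the worst case. The best ratio to the least-squares objective is $d+1$ for deterministic mechanisms. It drops below $2$ for randomized mechanisms if agents minimize their expected absolute error. These ratios leave the statistical question open, because even a constant ratio permits a risk of order $n$.

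For estimating a single mean, Caragiannis, Procaccia and Shah~\cite{CPS} asked whether the sample median is the best truthful estimator, and showed that it can be dominated. Their analysis rests on Moulin's characterization~\cite{Moulin} of strategyproof rules on the line. No comparable description is known for regression, where a complete characterization remains open~\cite{Huang}. To our knowledge, no earlier lower bound on the risk of strategyproof regression in general dimension exceeds the bounds that hold for honest agents.

\paragraph{Voting with Biased Signals}
The ``surprisingly popular'' method of Prelec, Seung and McCoy~\cite{PSM} corrects a biased poll by comparing the share of each answer with a forecast of that share. Schoenebeck and Tao~\cite{ST} turned this method into a voting mechanism for agents who care about the outcome. In their mechanism, a voter who already knows which way she wants to push contributes only that direction. The share of votes is compared with a median of forecasts. Coalitions fail because voters on opposite sides of a median have opposite interests.

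Our main mechanism resembles this design, and Section~\ref{sect:unknown} borrows the median of forecasts. An agent whose label is far from the true model plays the role of their predetermined voter, and skewed noise plays the role of their biased signals. Our mechanism turns out to be optimal in a strong sense: every strategyproof regression mechanism is forced to reduce such an agent to her direction.

\subsection{Our Results}
Let $p$ be the density of the noise, let $\tau$ be the probability that the noise is positive, and let
\[
\Lambda=\frac{\tau(1-\tau)}{p(0)^2}.
\]
Our main result is that \emph{the minimax risk of strategyproof linear regression is $(1+o(1))\Lambda d$} (Corollary~\ref{cor:main}). It holds for every \emph{spread} sequence of designs. Roughly, a design is spread if no $d$ agents carry a constant fraction of the squared predictions of any linear function. Gaussian features are spread whenever $d=o(n)$. For Gaussian noise, the price of strategyproofness is therefore exactly $\pi/2$.

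In Section~\ref{sect:mech}, we present the mechanism that attains this risk. It selects a model at which neither ``up'' nor ``down'' is surprisingly popular. It is deterministic and group-strategyproof, and it uses nothing about the noise except $\tau$. As an estimator it is the quantile regression of Koenker and Bassett~\cite{KB}, whose variance for fixed $d$ is classical.

In Section~\ref{sect:lower}, we prove the matching lower bound, which is our main contribution. It applies to all mechanisms, including those that know $p$, with no assumption of continuity, anonymity or equivariance. It also applies to randomized mechanisms that are strategyproof in expectation for absolute error, squared error, or any power in between. Thus randomization, which helps greatly in the worst case, does not improve the leading term of the risk. In particular, for each smooth symmetric noise density, the median and its regression analogue can be beaten in minimax risk by at most a factor $1+o(1)$.

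In Section~\ref{sect:unknown}, we consider an unknown $\tau$. When several regressions share a noise distribution, the forecast for each can be taken as the median of forecasts computed from the others. This preserves strategyproofness and, when $d\to\infty$, gives the same first-order error in probability.

\subsection{Additional Related Work}
Hossain and Shah~\cite{HS} study the equilibria of regression rules that are not strategyproof. Another line of work uses payments to obtain accurate data~\cite{CDP,CIL}. Feldman and Wilf~\cite{FW} give optimal worst-case mechanisms for fitting a constant. Appendix~\ref{append:comparison} compares the worst-case and statistical objectives in more detail.

The factor $\pi/2$ also appears when each observation must be compressed to one bit~\cite{KD}. Our agents report real numbers, and we must show that their incentives alone impose the same loss. The lower bound starts from the identity behind the van Trees inequality~\cite{GL}, and its form is modeled on H\'ajek's convolution theorem~\cite{Hajek}. The upper bound uses Knight's decomposition~\cite{Knight} and Pollard's convexity argument~\cite{Pollard}; see~\cite{HeShao} for earlier results with growing $d$.

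\section{Model and Preliminaries}
\label{sect:prelim}
Agent $i\in\{1,\dots,n\}$ has a public feature vector $x_i\in\R^d$. The \emph{design} is the matrix $X$ with rows $x_i^\top$, and it has rank $d$. We identify a linear function with its vector of predictions, which lies in the column space $V$ of $X$. Let $P$ be the orthogonal projection onto $V$, and let $h_i=P_{ii}$, so that $\sum_ih_i=d$. The norm $\|\cdot\|$ is Euclidean, $\one$ is the all-ones vector, and scalar functions are applied to vectors coordinatewise.

The labels are $y=\theta+\eps$, where $\theta\in V$ is unknown and $\eps_1,\dots,\eps_n$ are independent with density $p$. We assume throughout that $p$ is absolutely continuous, $p(0)>0$, $\E|\eps_1|^3<\infty$, and the Fisher information $I=\E\psi(\eps_1)^2$ is finite. Here $\psi=-p'/p$ where $p>0$, and $\psi=0$ elsewhere. The density does not depend on $n$. We do not assume symmetry. In the retail example the noise has mean zero, so that $\theta$ is the expected demand. Let
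\[
\tau=\Pr(\eps_1>0)\in(0,1)\qquad\text{and}\qquad s_i=\ind\{\eps_i>0\}-\tau .
\]
We call $s_i$ the \emph{surprise} of agent $i$. It is her vote on the true model minus the forecast of that vote.

\subsection{Mechanisms and Strategyproofness}
A \emph{mechanism} is a measurable, possibly randomized, map $f$ from reports in $\R^n$ to $V$. Its \emph{risk} at $\theta$ is
\[
R(f,\theta)=\E\|f(\theta+\eps)-\theta\|^2 .
\]
Agent $i$ has single-peaked preferences over her prediction: she strictly prefers $a$ to $b$ if $b<a\le y_i$ or $y_i\le a<b$.

\begin{definition}
A deterministic mechanism is \emph{group-strategyproof} if, whatever the other agents report, no coalition has a joint misreport that leaves every member at least as well off and some member strictly better off. It is \emph{strategyproof} if this holds for coalitions of size one.
\end{definition}

\begin{definition}
A randomized mechanism is \emph{$q$-strategyproof} if, for every agent $i$, profile $y$ and report $y_i'$,
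\[
\E|y_i-f_i(y)|^q\le\E|y_i-f_i(y_i',y_{-i})|^q,
\]
where the expectations are over the randomness of the mechanism.
\end{definition}

A deterministic strategyproof mechanism is $q$-strategyproof for every $q>0$, and so is any fixed lottery over such mechanisms. We prove our positive result for the first definition and our lower bound for the second.

\subsection{Spread Designs}
Let
\[
\kappa=\max\Big\{\sum_{i\in S}v_i^2\;:\;v\in V,\ \|v\|=1,\ |S|\le d\Big\}.
\]
Since $h_i$ is the maximum of $v_i^2$ over unit vectors $v\in V$, we have
\[
d/n\le\max_ih_i\le\kappa\le \min\{1,\,d\max_ih_i\}.
\]

\begin{definition}
A sequence of designs is \emph{spread} if $\kappa\to0$ and $\kappa\log n=o(d)$.
\end{definition}

Appendix~\ref{append:gauss} shows that Gaussian features with $d=o(n)$ are spread, with or without an intercept. We will use three simple tools. Write $\clip_a(z)=\max\{-a,\min\{a,z\}\}$.

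\begin{lemma}\label{lem:spread}
Let $v\in V$, $\|v\|\le r$ and $a\ge r\sqrt{\kappa/d}$. Then fewer than $d$ coordinates satisfy $|v_i|>a$, and their squares sum to at most $\kappa\|v\|^2$.
\end{lemma}
\begin{proof}
The squares of any $d$ such coordinates would sum to more than $da^2\ge\kappa\|v\|^2$, contradicting the definition of $\kappa$. The second statement follows from the first.
\end{proof}

\begin{lemma}\label{lem:moments}
If $\xi_1,\dots,\xi_n$ are i.i.d.\ with mean zero, then $\E\|P\xi\|^2=d\,\E\xi_1^2$. If also $|\xi_1|\le B$, then $\E\|P\xi\|^4\le3B^4d^2$.
\end{lemma}
\begin{proof}
Write $\|P\xi\|^2=\sum_{k=1}^d\ip{u_k}{\xi}^2$ for an orthonormal basis $u_1,\dots,u_d$ of $V$. Each term has mean $\E\xi_1^2$ and, in the bounded case, second moment at most $3B^4$. Apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:contraction}
Suppose $\phi(0,e)=0$ and $z\mapsto\phi(z,e)$ is $L(e)$-Lipschitz, where $L$ is bounded. Let
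\[
W=\sup_{v\in V,\,\|v\|\le r}\Big|\sum_i\big(\phi(v_i,\eps_i)-\E\phi(v_i,\eps_i)\big)\Big|.
\]
Then $\E W\le4r\sqrt{d\,\E L(\eps_1)^2}$. If $L\equiv1$, then also $\E\exp(W^2/(64r^2))\le2^{d/2}$.
\end{lemma}
\begin{proof}
Let $\xi_i$ be independent uniform signs, and let $\Phi$ be convex and nondecreasing on $[0,\infty)$. The symmetrization and contraction inequalities~\cite[Lemma~6.3 and Theorem~4.12]{LT} each cost a factor $2$, and together give
\[
\E\Phi(W)\le\E\Phi\Big(4\sup_{v\in V,\,\|v\|\le r}\Big|\sum_i\xi_iL(\eps_i)v_i\Big|\Big)=\E\Phi\big(4r\,\|P(\xi_iL(\eps_i))_{i}\|\big).
\]
The first statement follows from Lemma~\ref{lem:moments}. For the second, let $g$ be a standard Gaussian vector in $V$. Then
\[
\E e^{\|P\xi\|^2/4}=\E e^{\ip{\xi}{g}/\sqrt2}\le\E e^{\|g\|^2/4}=2^{d/2}.\qedhere
\]
\end{proof}

Table~\ref{tab:notation} collects the notation.

\begin{table}[ht]
\centering
\begin{tabular}{ll}
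\hline
notation & meaning\\
\hline
$n$, $d$ & the numbers of agents and coefficients\\
$V$, $P$, $h_i$ & the space of prediction vectors, its projection, and $P_{ii}$\\
$\kappa$ & the largest squared mass of a unit vector of $V$ on $d$ agents\\
$\theta$, $\eps$, $y$ & the true model, the noise, and the labels\\
$p$, $\psi$ & the noise density and its score $-p'/p$\\
$\tau$, $s_i$ & the probability of an up vote, and the surprise $\ind\{\eps_i>0\}-\tau$\\
$\Lambda$ & the constant $\tau(1-\tau)/p(0)^2$\\
$z$, $R(f,\theta)$ & the error $f(y)-\theta$, and the risk $\E\|z\|^2$\\
$f^t$ & Mechanism~\ref{mech:main} with forecast $t$\\
\hline
\end{tabular}
\caption{Notation.}
\label{tab:notation}
\end{table}

\section{The Wisdom-of-the-Crowd-Regression Mechanism}
\label{sect:mech}
We first recall a voting mechanism that ours resembles.

\subsection{Schoenebeck and Tao's Voting Mechanism}
In the election studied in~\cite{ST}, voters decide whether to accept a proposal of unknown quality. A predetermined voter is counted for her own side, whatever she has observed. A contingent voter votes according to her observation and forecasts the share of votes for acceptance. Unless one predetermined side has a majority, the proposal is accepted when the realized share exceeds the median forecast. The forecast removes the bias in the observations. A ``no win-win lemma'' shows that the two predetermined sides cannot both gain from a deviation, and neither side can push harder than it already does.

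\subsection{The Mechanism}
In regression, the alternatives are the points of $V$. Each agent wants a candidate model to move up or down at her own features. Mechanism~\ref{mech:main} holds this vote in every direction of $V$ at once.

\begin{algorithm}[H]
\caption{The Wisdom-of-the-Crowd-Regression Mechanism $f^t$, with forecast $t\in[0,1]$}
\label{mech:main}
\begin{algorithmic}[1]
\STATE Each agent $i$ reports a label $y_i$.
\STATE For a candidate $v\in V$, enter the vote $b_i=1$ if $y_i>v_i$, and $b_i=0$ if $y_i<v_i$. An agent with $y_i=v_i$ may be entered with any $b_i\in[0,1]$.
\STATE Call $v$ \emph{balanced} if the votes can be entered so that $\sum_i(b_i-t)x_i=0$.
\STATE Announce the balanced $v$ of least Euclidean norm.
\end{algorithmic}
\end{algorithm}

When all features are equal, Step~3 says that the share of up votes equals the forecast. In general, let $\rho_t(r)=r_+-tr$, where $r_+=\max\{r,0\}$. Step~3 is the optimality condition for minimizing
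\[
F_y(v)=\sum_i\rho_t(y_i-v_i)
\]
over $V$. This function is convex, piecewise linear and nonnegative. The balanced points therefore form a nonempty polyhedron, and Step~4 is well defined. For $t=1/2$, the mechanism is least absolute deviations.

\subsection{Main Theoretical Results for the Mechanism}
The incentive guarantee holds for every forecast, correct or not.

\begin{theorem}\label{thm:gsp}
For every design and every $t\in[0,1]$, the mechanism $f^t$ is group-strategyproof.
\end{theorem}

Chen et al.~\cite{CPPS} report an example in which quantile regression is manipulated, and they ask for a strategyproof version of quantiles. Theorem~\ref{thm:gsp} shows that no such example exists under exact minimization with our tie-breaking rule. In fact, this can also be deduced from their own Theorem~1 on regularized absolute loss, because $\rho_t(r)=|r|/2+(1/2-t)r$. We give a short direct proof below.

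With the correct forecast, the error is a projection of the surprises.

\begin{theorem}\label{thm:upper}
For every spread sequence of designs, uniformly over $\theta\in V$,
\[
\E\Big\|f^\tau(\theta+\eps)-\theta-\frac{Ps}{p(0)}\Big\|^2=o(d).
\]
Consequently $R(f^\tau,\theta)=(1+o(1))\Lambda d$, uniformly over $\theta$.
\end{theorem}

\subsection{No Win-win Lemma}
The next lemma plays the role of the no win-win lemma of~\cite{ST}. It says that any misreport that changes the outcome hurts one of the agents who misreport, and so it implies Theorem~\ref{thm:gsp}. Its proof adapts the argument for absolute loss in~\cite{DFP,CPPS}.

\begin{lemma}\label{lem:nowinwin}
Let $v=f^t(y)$ and $v'=f^t(y')$. If $v\ne v'$, then there is an agent $i$ with $y_i'\ne y_i$ such that $y_i\le v_i<v_i'$ or $v_i'<v_i\le y_i$.
\end{lemma}
\begin{proof}
Let $\Delta=v'-v$, and suppose there is no such agent. Then every $i$ with $y_i'\ne y_i$ and $\Delta_i\ne0$ satisfies $(y_i-v_i)\Delta_i>0$. Such an agent already pushes toward $v'$ as hard as she can: the right derivative of $u\mapsto\rho_t(y_i-v_i-u\Delta_i)$ at $u=0$ is the smallest that any label can produce. For every other agent, this derivative is the same under $y$ and $y'$. Writing $\partial$ for the derivative at $v$ in direction $\Delta$, we get
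\[
\partial F_{y'}\ge\partial F_y\ge0,
\]
where the last inequality holds because $v$ minimizes $F_y$.

The function $F_{y'}$ is convex and is minimized at $v'$. It is therefore constant on the segment from $v$ to $v'$, and both derivatives are zero. Since $F_y$ is piecewise linear, $v+u\Delta$ minimizes $F_y$ for all small $u>0$. Step~4 for $y$ then gives $\ip{v}{\Delta}\ge0$, so $\|v'\|>\|v\|$. But $v$ also minimizes $F_{y'}$, which contradicts Step~4 for $y'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}
We first prove an expansion in probability, and then control the tails. We allow an imperfect forecast in the expansion, as Section~\ref{sect:unknown} will need it.

The error $f^t(\theta+\eps)-\theta$ minimizes
\begin{equation}\label{eqn:knight}
L_t(v)=\sum_i\big(\rho_t(\eps_i-v_i)-\rho_t(\eps_i)\big)=\sum_iA(v_i,\eps_i)-\ip{s-(t-\tau)\one}{v}
\end{equation}
over $V$, where $A(z,e)=(z-e)_+$ for $e>0$ and $A(z,e)=(e-z)_+$ for $e\le0$. The arguments below apply to every minimizer of $L_t$, so they are uniform in $\theta$. The function $A$ is nonnegative, is $1$-Lipschitz in $z$, and vanishes when $|z|\le|e|$. Its mean is
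\begin{equation}\label{eqn:meanA}
\E A(z,\eps_1)=\int_0^z(z-e)\,p(e)\,de .
\end{equation}

\begin{lemma}\label{lem:linear}
Suppose $\kappa\to0$. Let $t\in[0,1]$ be a possibly random forecast with $t-\tau=O_P(\sqrt{d/n})$, and let $g=P(s-(t-\tau)\one)/p(0)$. Then $\|f^t(y)-\theta-g\|=o_P(\sqrt d)$.
\end{lemma}
\begin{proof}
For $v\in\R^n$, let $N(v)=\sum_iA(v_i,\eps_i)-p(0)\|v\|^2/2$. This does not depend on $t$. By (\ref{eqn:knight}), for $v\in V$,
\begin{equation}\label{eqn:quad}
L_t(v)=\frac{p(0)}2\big(\|v-g\|^2-\|g\|^2\big)+N(v).
\end{equation}
Fix $M>1$, and let $N^*$ be the supremum of $|N(v)|$ over $v\in V$ with $\|v\|\le M\sqrt d$. We show that $\E N^*=o(d)$.

Let $a=M\sqrt\kappa$ and $\bar v=\clip_a(v)$. By Lemma~\ref{lem:spread}, the clipped coordinates have squares summing to at most $\kappa M^2d$, and absolute values summing to at most $M\sqrt\kappa\,d$. Hence
\[
|N(v)-N(\bar v)|\le M\sqrt\kappa\,d+p(0)\kappa M^2d/2 .
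\]
By (\ref{eqn:meanA}),
\[
|\E N(\bar v)|\le\frac{M^2d}{2}\,\sup_{|e|\le a}|p(e)-p(0)|.
\]
Finally, $z\mapsto A(\clip_a(z),e)$ has Lipschitz constant $\ind\{|e|\le a\}$. By Lemma~\ref{lem:contraction},
\[
\E\sup_v|N(\bar v)-\E N(\bar v)|\le4Md\sqrt{\Pr(|\eps_1|\le a)}.
\]
All three bounds are $o(d)$, because $a\to0$.

Now fix $\delta\in(0,1]$, and suppose that $\|g\|\le(M-1)\sqrt d$ and $N^*<p(0)\delta^2d/4$. By (\ref{eqn:quad}), $L_t(v)>L_t(g)$ whenever $v\in V$ and $\|v-g\|=\delta\sqrt d$. By convexity, every minimizer is then within $\delta\sqrt d$ of $g$. Lemma~\ref{lem:moments} gives $\|g\|=O_P(\sqrt d)$, so the lemma follows by taking $M$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $z=f^\tau(y)-\theta$. By Lemma~\ref{lem:moments}, $\E\|Ps/p(0)\|^2=\Lambda d$ and $\|Ps\|^2/d$ is uniformly integrable. In view of Lemma~\ref{lem:linear}, it remains to show that $\|z\|^2/d$ is uniformly integrable.

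Choose $a_0>0$ with $p\ge p(0)/2$ on $[-a_0,a_0]$, and let $r^*=a_0\sqrt{d/\kappa}$. We may assume $\kappa\le1/2$. Consider $v\in V$ with $\|v\|=r\le r^*$. By Lemma~\ref{lem:spread}, the coordinates with $|v_i|\le a_0$ have squares summing to at least $r^2/2$. Thus (\ref{eqn:meanA}) gives $\E L_\tau(v)\ge p(0)r^2/8$.

If $\|z\|\ge r$, then convexity gives $L_\tau(v)\le0$ for $v=rz/\|z\|$. The summands of $L_\tau$ are $1$-Lipschitz, so Lemma~\ref{lem:contraction} and Markov's inequality give
\[
\Pr(\|z\|\ge r)\le2^{d/2}e^{-c_0r^2}\le e^{-c_0r^2/2}\qquad\text{for }\sqrt{d/c_0}\le r\le r^*,
\]
where $c_0=p(0)^2/4096$. Hence $\min\{\|z\|,r^*\}^2/d$ is uniformly integrable. Moreover, since $d/(\kappa\log n)\to\infty$, the probability that $\|z\|\ge r^*$ tends to zero faster than any power of $1/n$.

On that event we use a crude bound. From $L_\tau(z)\le0$ we get
\[
\min\{\tau,1-\tau\}\,\|\eps-z\|_1\le\|\eps\|_1,
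\]
so $\E\|z\|^3=O(n^3)$. H\"older's inequality gives $\E[\|z\|^2\,\ind\{\|z\|\ge r^*\}]=o(1)$, which completes the proof.
\end{proof}

\section{No Strategyproof Mechanism Does Better}
\label{sect:lower}
Mechanism~\ref{mech:main} discards the distance between a label and the fitted model. In this section, we show that no strategyproof mechanism can make use of that distance.

Fix a matrix $U$ whose columns are an orthonormal basis of $V$. For $M>0$, let $\mu_M$ be the distribution of $\theta=U\beta$, where $\beta_1,\dots,\beta_d$ are independent with density $M^{-1}\cos^2(\pi u/(2M))$ on $[-M,M]$.

\begin{theorem}\label{thm:lower}
Fix the density $p$, an exponent $q\in[1,2]$, and $\delta>0$. There are $\kappa_0>0$ and $M$ such that the following holds for every design with $\kappa\le\kappa_0$ and every $q$-strategyproof mechanism $f$. If $\theta\sim\mu_M$ and $\bar R=\E R(f,\theta)$, then
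\[
(1+\delta)\bar R\ \ge\ (1-\delta)\Lambda d+\E\Big\|f(\theta+\eps)-\theta-\frac{Ps}{p(0)}\Big\|^2 .
\]
\end{theorem}

Together with Theorems~\ref{thm:gsp} and~\ref{thm:upper}, this gives our main result.

\begin{corollary}\label{cor:main}
Fix $p$ and $q\in[1,2]$. For every spread sequence of designs,
\[
\inf_f\ \sup_{\theta\in V}R(f,\theta)=(1+o(1))\,\frac{\tau(1-\tau)}{p(0)^2}\,d .
\]
This holds whether the infimum is over all $q$-strategyproof mechanisms or only over deterministic group-strategyproof mechanisms.
\end{corollary}

For $N(0,\sigma^2)$ noise we have $\Lambda=\pi\sigma^2/2$, while the minimax risk without incentive constraints is $d\sigma^2$. The last term in Theorem~\ref{thm:lower} also shows that the optimal mechanism is unique to first order. If a $q$-strategyproof mechanism has maximum risk $(1+o(1))\Lambda d$, then that term is at most $(2\delta+o(1))\Lambda d$. Its error is thus close in mean square to the error of $f^\tau$.

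\subsection{Proof Sketch for Theorem~\ref{thm:lower}}
Let $z=f(y)-\theta$. Any estimator that follows $\theta$ must respond to the noise, in the sense that $\E\ip{z}{\psi(\eps)}$ is about $d$. We split the score $\psi(\eps_i)$ into a multiple of the surprise $s_i$ and a remainder. The remainder has mean zero on each side of the origin, so it only describes where a label lies within its side.

The key step is that a strategyproof mechanism cannot respond to this remainder (Lemma~\ref{lem:leak}). An agent well above the true model wants her prediction raised, whatever her exact label is. If some labels on her side raised it more than others, she would report one of those. A randomized mechanism could deter her by adding noise when she does so. However, the noise must lie in the $d$-dimensional space $V$, and we show that it cannot be aimed at $n$ agents separately at a cost comparable to the risk.

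The whole response must therefore come from the surprises, and this forces $z$ to contain the component $Ps/p(0)$.

\subsection{Predetermined Agents Contribute Only Their Votes}

\begin{lemma}\label{lem:leak}
For $q\in[1,2]$, $\eta\in(0,1]$ and $B>0$, there is a constant $C_1$ with the following property. Let $\chi$ vanish on $(-\infty,\eta)$ and satisfy $|\chi|\le B$ and $\E\chi(\eps_1)=0$. Let $f$ be $q$-strategyproof, and let $\theta$ have finite risk $R=R(f,\theta)$. Then $z=f(\theta+\eps)-\theta$ satisfies
\[
\E\ip{z}{\chi(\eps)}\le C_1\kappa^{1/48}(R+d).
\]
The same holds if $\chi$ instead vanishes on $(-\eta,\infty)$.
\end{lemma}

The last statement follows from the first by replacing $f(y)$, $\theta$, $\eps$ and $\chi(e)$ with $-f(-y)$, $-\theta$, $-\eps$ and $-\chi(-e)$. We prove the first statement with two claims. We may assume $\Pr(\eps_1\ge\eta)>0$. Let $Q$ be the distribution of $\eps_1$ conditioned on $\eps_1\ge\eta$.

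For $e\ge\eta$, define $D(e,z)$ by
\begin{equation}\label{eqn:D}
|e-z|^q=e^q+qe^{q-1}\big(D(e,z)-z\big).
\end{equation}
The loss of an agent with noise $e$ thus consists of a linear reward for a higher prediction and a penalty $D$. For example, $D=2(z-e)_+$ for $q=1$, and $D=z^2/(2e)$ for $q=2$. In general $D(e,0)=0$, and, with $u=z/e\ne1$,
\[
\partial_zD=1-\operatorname{sign}(1-u)\,|1-u|^{q-1}.
\]
Checking the cases $u<0$, $0\le u<1$ and $u>1$ gives
\[
|\partial_zD|\le2\min\{|u|,|u|^{q-1}\}\le(2/\eta)\min\{|z|,|z|^{q-1}\}.
\]
Let $\bar D(z)=\E_{e\sim Q}D(e,z)$ and
\[
K(z,e)=\begin{cases}(B+\chi(e))\,\bar D(z)-B\,D(e,z)&\text{if }e\ge\eta,\\0&\text{otherwise.}\end{cases}
\]
With $C=6B/\eta$, we then have
\begin{equation}\label{eqn:K}
\E K(z,\eps_1)=0,\qquad|\partial_zK|\le C\min\{|z|,|z|^{q-1}\},\qquad|K(z,e)|\le Cz^2,
\end{equation}
where the first identity holds for each fixed $z$.

The first claim is the only place where incentives are used. The misreport we consider is a fresh label drawn from the agent's own side.

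\begin{claim}\label{claim:resample}
For every agent $i$, almost surely,
\[
\E[\chi(\eps_i)z_i\mid\eps_{-i}]\le\E[K(z_i,\eps_i)\mid\eps_{-i}].
\]
\end{claim}
\begin{proof}
Fix $\eps_{-i}$. Let $Z_e$ be the random value of $z_i$ when agent $i$ reports $\theta_i+e$, and let $m(e)=\E Z_e$. Since $R<\infty$, all the averages below are finite for almost every $\eps_{-i}$.

An agent with noise $e\ge\eta$ does not gain by reporting $\theta_i+e'$. By (\ref{eqn:D}), this says
\[
m(e')-m(e)\le\E D(e,Z_{e'})-\E D(e,Z_e).
\]
Multiply by $B+\chi(e')\ge0$, and average over independent $e,e'\sim Q$. Since $\chi$ has mean zero under $Q$, the left side becomes $\E_{e\sim Q}[\chi(e)m(e)]$. The right side becomes
\[
\E\big[(B+\chi(e'))\bar D(Z_{e'})\big]-B\,\E D(e,Z_e)=\E_{e\sim Q}\E K(Z_e,e).
\]
Multiplying by $\Pr(\eps_1\ge\eta)$ proves the claim.
\end{proof}

The second claim says that, for typical noise, no vector in $V$ makes the sum of these penalties large. Let
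\[
\Gamma=\sup_{v\in V}\frac{|\sum_iK(v_i,\eps_i)|}{\|v\|^2+d}.
\]

\begin{claim}\label{claim:uniform}
$\E\Gamma\le C_2\kappa^{1/3}$, where $C_2$ depends only on $C$ and $q$.
\end{claim}
\begin{proof}
For $j\ge0$, let $r_j=2^j\sqrt d$, $a_j=2^j\sqrt\kappa$, and
\[
W_j=\sup_{v\in V,\,\|v\|\le r_j}\Big|\sum_iK(\clip_{a_j}(v_i),\eps_i)\Big|.
\]
By (\ref{eqn:K}), the summands have mean zero and Lipschitz constant $C\min\{a_j,a_j^{q-1}\}$. Lemma~\ref{lem:contraction} gives
\begin{equation}\label{eqn:Wj}
\E W_j\le4C\sqrt\kappa\,\min\{1,a_j^{q-2}\}\,r_j^2 .
\end{equation}
If $v\in V$ and $\|v\|\le r_j$, then by Lemma~\ref{lem:spread} and (\ref{eqn:K}), clipping at $a_j$ changes $\sum_iK(v_i,\eps_i)$ by at most $C\kappa\|v\|^2$.

Suppose $q<2$. For each $v$, the least $j$ with $\|v\|\le r_j$ satisfies $\|v\|^2+d\ge r_j^2/4$. Hence
\[
\Gamma\le C\kappa+\sum_{j\ge0}\frac{4W_j}{r_j^2}.
\]
There are $O(1+\log(1/\kappa))$ indices with $a_j\le1$, and the remaining factors $a_j^{q-2}$ form a convergent geometric series. Thus (\ref{eqn:Wj}) gives
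\[
\E\Gamma=O\big(\sqrt\kappa\,(1+\log(1/\kappa))\big)=O(\kappa^{1/3}).
\]

Suppose $q=2$. Then $K(z,e)=z^2K(1,e)$, so $|\sum_iK(v_i,\eps_i)|/\|v\|^2$ is unchanged when $v$ is rescaled. Taking $\|v\|=r_0$ gives $\Gamma\le C\kappa+W_0/d$, and (\ref{eqn:Wj}) finishes the proof.
\end{proof}

The two claims do not combine directly, because the mechanism might place all of its error on the rare event that $\Gamma$ is large. To remove this event, we use the fact that Claim~\ref{claim:resample} holds conditionally on the other agents' labels.

\begin{proof}[Proof of Lemma~\ref{lem:leak}]
Define $\Gamma_i$ like $\Gamma$, but with the $i$-th summand omitted. Since $v_i^2\le h_i\|v\|^2$ on $V$, (\ref{eqn:K}) gives $|\Gamma-\Gamma_i|\le Ch_i$. Let $\zeta=\kappa^{1/4}$ and $\varphi(x)=\max\{0,\min\{1,2-x/\zeta\}\}$, and set $w=\varphi(\Gamma)$ and $w_i=\varphi(\Gamma_i)$. Then $w_i\ge0$ depends only on $\eps_{-i}$, and
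\[
|w-w_i|\le Ch_i/\zeta,\qquad w\Gamma\le2\zeta,\qquad 0\le1-w\le\ind\{\Gamma>\zeta\}.
\]
We split $\E\ip{z}{\chi(\eps)}$ into three parts, using $1=w_i+(w-w_i)+(1-w)$.

For the first part, Claim~\ref{claim:resample}, (\ref{eqn:K}) and $h_i\le\kappa$ give
\begin{align*}
\sum_i\E[w_i\chi(\eps_i)z_i]&\le\sum_i\E[w_iK(z_i,\eps_i)]\\
&\le\E\big[w\Gamma(\|z\|^2+d)\big]+\frac{C^2\kappa}{\zeta}R\ \le\ 2\zeta(R+d)+C^2\kappa^{3/4}R .
\end{align*}
For the second part, the Cauchy--Schwarz inequality and $\sum_ih_i^2\le\kappa d$ give
\[
\sum_i\E[(w-w_i)\chi(\eps_i)z_i]\le\frac{BC}{\zeta}\,\E\sum_ih_i|z_i|\le BC\kappa^{1/4}\sqrt{dR}.
\]
For the third part, we have $\ip{z}{\chi(\eps)}=\ip{z}{P\chi(\eps)}$ because $z\in V$. Claim~\ref{claim:uniform} gives $\Pr(\Gamma>\zeta)\le C_2\kappa^{1/12}$. By H\"older's inequality and Lemma~\ref{lem:moments},
\[
\E\big[(1-w)\ip{z}{\chi(\eps)}\big]\le\sqrt R\,\Pr(\Gamma>\zeta)^{1/4}\big(\E\|P\chi(\eps)\|^4\big)^{1/4}\le(3C_2)^{1/4}B\,\kappa^{1/48}\sqrt{dR}.
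\]
Adding the three parts and using $\sqrt{dR}\le R+d$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
We may assume $\bar R<\infty$, so the risk is finite for $\mu_M$-almost every $\theta$. Expectations in this proof include the draw of $\theta$. As before, $z=f(y)-\theta$.

\paragraph{Step 1: the mechanism responds to the score.}
This step is the van Trees identity, and it does not use incentives. Let $\mu$ be the density of $\beta$. The joint density of $\beta$ and $y$ is
\[
J(\beta,y)=\mu(\beta)\prod_ip\big(y_i-(U\beta)_i\big).
\]
It is absolutely continuous in $\beta_k$ and vanishes at $\beta_k=\pm M$. Almost everywhere,
\[
\partial_{\beta_k}J=J\cdot\big(\partial_k\log\mu(\beta)+(U^\top\psi(\eps))_k\big),\qquad\text{where }\eps=y-U\beta .
\]
Let $\hat\beta(y)$ be the mean of $U^\top f(y)$ over the randomness of the mechanism. Integration by parts gives
\[
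\int(\hat\beta_k(y)-\beta_k)\,\partial_{\beta_k}J\,d\beta_k=\int J\,d\beta_k .
\]
Integrate over the other variables and sum over $k$. The integrals converge absolutely because $\bar R$ and the Fisher informations of $p$ and $\mu$ are finite. We obtain
\[
\E\ip{z}{\psi(\eps)}+\E\ip{U^\top z}{\nabla\log\mu(\beta)}=d .
\]
Since $\E\|\nabla\log\mu(\beta)\|^2=\pi^2d/M^2$, it follows that
\begin{equation}\label{eqn:vantrees}
\E\ip{z}{\psi(\eps)}\ge d-\frac{\pi}{M}\sqrt{d\bar R}.
\end{equation}

\paragraph{Step 2: the response comes from the surprises.}
Let
\[
c=\frac{p(0)}{\tau(1-\tau)}\qquad\text{and}\qquad\chi_0(e)=\psi(e)-c\,(\ind\{e>0\}-\tau).
\]
The derivative $p'$ is integrable and $p$ tends to zero at $\pm\infty$. Hence
\[
\E[\psi(\eps_1)\ind\{\eps_1>0\}]=p(0)\qquad\text{and}\qquad\E[\psi(\eps_1)\ind\{\eps_1<0\}]=-p(0).
\]
The same two identities hold with $c\,s_1$ in place of $\psi(\eps_1)$. Thus $\chi_0(\eps_1)$ has mean zero on each side of the origin.

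Fix $\gamma>0$. Clip $\chi_0$ at a large level, restrict it to $[\eta,\infty)$, and subtract its conditional mean on that set. Call the result $\chi_+$, and define $\chi_-$ on $(-\infty,-\eta]$ in the same way. As the level grows and $\eta\to0$, the sum $\chi_++\chi_-$ tends to $\chi_0$ in mean square. We can therefore choose $\eta$ and a bound $B$, depending only on $p$ and $\gamma$, such that Lemma~\ref{lem:leak} applies to both $\chi_+$ and $\chi_-$, and $\chi_*=\chi_0-\chi_+-\chi_-$ satisfies $\E\chi_*(\eps_1)^2\le\gamma^2$.

Since $\chi_*(\eps_1)$ has mean zero, Lemma~\ref{lem:moments} gives
\[
\E\ip{z}{\chi_*(\eps)}=\E\ip{z}{P\chi_*(\eps)}\le\gamma\sqrt{d\bar R}.
\]
Apply Lemma~\ref{lem:leak} for each $\theta$, and average. With (\ref{eqn:vantrees}), this gives
\[
c\,\E\ip{z}{s}\ge d-\Big(\frac{\pi}{M}+\gamma+2C_1\kappa^{1/48}\Big)(\bar R+d).
\]
Take $M=\pi/\gamma$, and choose $\kappa_0$ with $2C_1\kappa_0^{1/48}\le\gamma$. Then
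\begin{equation}\label{eqn:surprise}
c\,\E\ip{z}{s}\ge d-3\gamma(\bar R+d).
\end{equation}

\paragraph{Step 3: completing the square.}
We have $1/p(0)=\Lambda c$ and $\E\|Ps/p(0)\|^2=\Lambda d$. By (\ref{eqn:surprise}),
\[
\E\Big\|z-\frac{Ps}{p(0)}\Big\|^2=\bar R-2\Lambda c\,\E\ip{z}{s}+\Lambda d\le(1+6\gamma\Lambda)\bar R-(1-6\gamma)\Lambda d .
\]
Choosing $\gamma$ with $6\gamma\max\{1,\Lambda\}\le\delta$ proves the theorem. \qed

\medskip
As a remark, the decomposition in Step~2 is orthogonal, so $I=1/\Lambda+\E\chi_0(\eps_1)^2$. The second term is the Fisher information that is lost to incentives. It vanishes exactly when $\psi$ is constant on each side of the origin, that is, for Laplace and asymmetric Laplace noise.

\section{Unknown Noise Distribution}
\label{sect:unknown}
If the noise has median zero, then $\tau=1/2$, and one mechanism is optimal for all such densities at once. For skewed noise with mean zero, Mechanism~\ref{mech:main} needs the forecast $\tau$. An agent would like to distort a forecast that is used for her own prediction. We therefore collect forecasts from agents who have no stake in the regression at hand, as in random sampling auctions~\cite{GHW}, and take their median, as in~\cite{ST}.

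Suppose there are $m\ge2$ \emph{tasks}, such as different product lines. Each task has its own $n$ agents, its own design with $d$ coefficients including an intercept, and its own true model. All noise variables are independent, with the same unknown density $p$ of mean zero. Write $y^{(j)}$ for the reports in task $j$.

\begin{algorithm}[H]
\caption{The Wisdom-of-the-Crowd-Regression Mechanism with elicited forecasts}
\label{mech:adaptive}
\begin{algorithmic}[1]
\STATE Each agent reports a label.
\STATE For each task $j$, compute the forecast at which its own mean residual changes sign:
$t_j=\sup\{t\in[0,1]:\ip{\one}{f^t(y^{(j)})}\ge\ip{\one}{y^{(j)}}\}$.
\STATE For each task $j$, let $\bar t_j$ be the lower median of the $m-1$ forecasts $t_k$ with $k\ne j$.
\STATE Announce $f^{\bar t_j}(y^{(j)})$ for task $j$.
\end{algorithmic}
\end{algorithm}

The set in Step~2 contains $0$. Indeed, the design has an intercept, so $f^0(y)\ge y$ in every coordinate.

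\begin{theorem}\label{thm:adaptive}
Mechanism~\ref{mech:adaptive} is strategyproof, and no coalition within one task can gain by misreporting.

Suppose that $m$ is fixed, $d\to\infty$, and $\kappa\to0$ in every task. Consider a task whose agents are truthful, and let the agents of fewer than half of the other tasks report arbitrarily, while the rest are truthful. Then the error $z$ in this task satisfies
\[
\Big\|z-\frac{Ps}{p(0)}\Big\|=o_P(\sqrt d)\qquad\text{and}\qquad\|z\|^2=(1+o_P(1))\Lambda d .
\]
\end{theorem}
\begin{proof}
The forecast $\bar t_j$ does not depend on the reports in task $j$, so the incentive properties follow from Theorem~\ref{thm:gsp}.

Consider a truthful task $k$, and drop its index from $y$, $\eps$ and $s$. Up to a term that does not depend on $v$, the objective minimized by $f^t(y)$ is $\sum_i(y_i-v_i)_++t\ip{\one}{v}$. Adding the optimality inequalities for two values of $t$ shows that $\ip{\one}{f^t(y)}$ is nonincreasing in $t$.

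Fix $\delta>0$, and let $t_\pm=\tau\pm\delta\sqrt{d/n}$. These lie in $(0,1)$ for large $n$, since $d/n\le\kappa$. Lemma~\ref{lem:linear}, the Cauchy--Schwarz inequality and $P\one=\one$ give
\[
\ip{\one}{f^{t_\pm}(y)-y}=\mp\frac{\delta\sqrt{nd}}{p(0)}+\frac{\ip{\one}{s}}{p(0)}-\ip{\one}{\eps}+o_P(\sqrt{nd}).
\]
The two middle terms are $O_P(\sqrt n)$, which is $o_P(\sqrt{nd})$ because $d\to\infty$. With probability tending to one, the left side is therefore positive at $t_-$ and negative at $t_+$, and so $t_-\le t_k\le t_+$. Hence $t_k-\tau=o_P(\sqrt{d/n})$.

The median $\bar t_j$ lies between two forecasts from truthful tasks, so it satisfies the same bound. Lemma~\ref{lem:linear} now gives the first conclusion. For the second, $\|Ps\|^2$ has mean $\tau(1-\tau)d$ and variance at most $\sum_ih_i^2+2\sum_{i\ne k}P_{ik}^2\le3d$. Chebyshev's inequality completes the proof.
\end{proof}

Thus the elicited forecast gives the same first-order error as the true one. This statement is in probability, whereas Theorem~\ref{thm:upper} is in mean square.

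\section{Remarks, Limitations and Future Work}
\label{sect:conclusion}
We determined the minimax risk of strategyproof linear regression on spread designs. It is attained by comparing up and down votes with their predicted share, and neither randomization nor full knowledge of the noise lowers its leading term.

The price comes from the requirement to announce a single model. If each agent could be given a separate least-squares model fitted to the other agents, the rule would be strategyproof and would have risk $(1+o(1))d\sigma^2$ for centered noise. This is why the condition $z\in V$ appears throughout Section~\ref{sect:lower}.

Some condition on the design is necessary. When $d=n$, least squares returns the labels themselves and is strategyproof. We do not know the exact price when $d/n$ tends to a constant in $(0,1)$. We also do not know whether the price for Gaussian noise is bounded by one constant over all designs.

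Our lower bound covers all deterministic strategyproof mechanisms and all fixed lotteries over them. For strategyproofness in expectation, it covers the exponents $1\le q\le2$. When $q>2$, a rare large error can hurt an agent much more than it adds to the risk, and our proof does not apply.

Finally, Mechanism~\ref{mech:adaptive} needs several tasks, and it does not protect against coalitions that exchange favors across tasks. It would be interesting to know when an unknown $\tau$ can be learned truthfully within a single regression.

\begin{thebibliography}{99}
\bibitem{CDP} Y.~Cai, C.~Daskalakis, and C.~Papadimitriou. Optimum statistical estimation with strategic data sources. In \emph{COLT}, 2015.
\bibitem{CPS} I.~Caragiannis, A.~D. Procaccia, and N.~Shah. Truthful univariate estimators. In \emph{ICML}, 2016.
\bibitem{CPPS} Y.~Chen, C.~Podimata, A.~D. Procaccia, and N.~Shah. Strategyproof linear regression in high dimensions. In \emph{EC}, 2018. arXiv:1805.10693.
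\bibitem{CIL} R.~Cummings, S.~Ioannidis, and K.~Ligett. Truthful linear regression. In \emph{COLT}, 2015.
\bibitem{DFP} O.~Dekel, F.~Fischer, and A.~D. Procaccia. Incentive compatible regression learning. \emph{Journal of Computer and System Sciences}, 76:759--777, 2010.
\bibitem{FW} M.~Feldman and Y.~Wilf. Strategyproof facility location and the least squares objective. In \emph{EC}, 2013.
\bibitem{GL} R.~D. Gill and B.~Y. Levit. Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli}, 1:59--79, 1995.
\bibitem{GHW} A.~V. Goldberg, J.~D. Hartline, and A.~Wright. Competitive auctions and digital goods. In \emph{SODA}, 2001.
\bibitem{Hajek} J.~H\'ajek. A characterization of limiting distributions of regular estimates. \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete}, 14:323--330, 1970.
\bibitem{HeShao} X.~He and Q.-M. Shao. On parameters of increasing dimensions. \emph{Journal of Multivariate Analysis}, 73:120--135, 2000.
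\bibitem{HS} S.~Hossain and N.~Shah. The effect of strategic noise in linear regression. arXiv:2007.07316, 2020.
\bibitem{Huang} Y.~Huang, Y.~Pan, M.~Mitzenmacher, M.~Tambe, and Y.~Chen. Tight efficiency guarantees for strategyproof linear regression. arXiv:2609.33976, 2026.
\bibitem{KD} A.~Kipnis and J.~C. Duchi. Mean estimation from one-bit measurements. \emph{IEEE Transactions on Information Theory}, 68, 2022.
\bibitem{Knight} K.~Knight. Limiting distributions for $L_1$ regression estimators under general conditions. \emph{Annals of Statistics}, 26:755--770, 1998.
\bibitem{KB} R.~Koenker and G.~Bassett. Regression quantiles. \emph{Econometrica}, 46:33--50, 1978.
\bibitem{LT} M.~Ledoux and M.~Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem{Moulin} H.~Moulin. On strategy-proofness and single peakedness. \emph{Public Choice}, 35:437--455, 1980.
\bibitem{PP} J.~Perote and J.~Perote-Pe\~na. Strategy-proof estimators for simple regression. \emph{Mathematical Social Sciences}, 47:153--176, 2004.
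\bibitem{Pollard} D.~Pollard. Asymptotics for least absolute deviation regression estimators. \emph{Econometric Theory}, 7:186--199, 1991.
\bibitem{PSM} D.~Prelec, H.~S. Seung, and J.~McCoy. A solution to the single-question crowd wisdom problem. \emph{Nature}, 541:532--535, 2017.
\bibitem{ST} G.~Schoenebeck and B.~Tao. Wisdom of the crowd voting: Truthful aggregation of voter information and preferences. In \emph{NeurIPS}, 2021.
\bibitem{Vershynin} R.~Vershynin. Introduction to the non-asymptotic analysis of random matrices. In \emph{Compressed Sensing: Theory and Applications}. Cambridge University Press, 2012.
\end{thebibliography}

\appendix
\section{Comparison with Huang et al.'s Work}
\label{append:comparison}
Huang et al.~\cite{Huang} use the same mechanisms and incentive notions as we do, but a different objective. They call $f$ a $c$-approximation if $\E\|f(y)-y\|^2\le c\,\|y-Py\|^2$ for every $y$. By orthogonality, this is equivalent to
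\[
\E\|f(y)-Py\|^2\le(c-1)\|y-Py\|^2 .
\]
For centered noise of variance $\sigma^2$, the right side has mean $(c-1)(n-d)\sigma^2$. An approximation ratio therefore bounds the risk only at the scale of $n$, while the optimal risk is at the scale of $d$.

This gap is real. For fitting a constant, the optimal randomized mechanism in the worst case returns the mean or a random report, each with probability $1/2$~\cite{FW,Huang}. Its risk is $(n+1)\sigma^2/2$. For Gaussian noise, the median has a worse approximation ratio but risk $(\pi/2+o(1))\sigma^2$.

The lower bounds are also different. Their lower bounds for strategyproofness in expectation use one design with $n=d+1$, where the predictions obey a single linear constraint. Ours holds for every design with small $\kappa$. Both arguments average over translations in $V$. Their answers for absolute and squared individual error differ by a factor of order $d$, whereas the leading term of the risk is the same for both.

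\section{Gaussian Features Are Spread}
\label{append:gauss}

\begin{proposition}
Let $d=o(n)$. Suppose the entries of $X$ are independent standard Gaussians, except that the first column may be $\one$. With probability tending to one, $\kappa=O((d/n)\log(en/d))$, and hence the designs are spread.
\end{proposition}
\begin{proof}
For an $N\times k$ standard Gaussian matrix $G$ and $u>0$, with probability at least $1-2e^{-u^2/2}$, every unit vector $b$ satisfies
\[
\sqrt N-\sqrt k-u\le\|Gb\|\le\sqrt N+\sqrt k+u
\]
\cite[Corollary~5.35]{Vershynin}. Let $G$ consist of the Gaussian columns of $X$. Since $d=o(n)$, the matrix $G^\top G/n$ tends to the identity in operator norm, in probability. Also $\E\|G^\top\one/n\|^2\le d/n$. With probability tending to one, we therefore have $\|Xb\|^2\ge n\|b\|^2/2$ for all $b$.

There are at most $(en/d)^d$ sets $S$ of $d$ rows. Apply the upper bound to each submatrix $G_S$ with $u=2\sqrt{d\log(en/d)}$. Except with probability $2(en/d)^{-d}$, all these sets satisfy
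\[
\|X_Sb\|\le(3\sqrt d+u)\|b\|\qquad\text{for all }b,
\]
where one term $\sqrt d$ accounts for the intercept. Thus
\[
\kappa\le\frac{2(3\sqrt d+u)^2}{n}=O\Big(\frac dn\log\frac{en}{d}\Big).
\]
This tends to zero, and $\kappa\log n/d=O(\log^2n/n)$ does as well.
\end{proof}

The quantity $\kappa$ depends only on $V$. The same conclusion therefore holds for Gaussian features with any nonsingular covariance matrix.

\end{document}
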